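\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Hy}{\mathcal H}
\newcommand{\Art}{\operatorname{Art}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\begin{document}
\title[Virtually poly-free affine Artin groups]
{The affine Artin groups of types $\widetilde D_n$ and $\widetilde F_4$ are virtually poly-free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Artin groups of types $\wt D_n$ ($n\geq 4$) and $\wt F_4$ are
virtually poly-free. Together with earlier results, this answers a question of
Bestvina for all irreducible affine types other than $\wt E_6$, $\wt E_7$ and
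$\wt E_8$. The main tool is a criterion under which filling in totally geodesic
hypersurfaces induces a map of fundamental groups with free kernel.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a Coxeter group with a finite set of standard generators, and let
$m(s,t)$ be the order of $st$. The {\it Artin group} $\Art(W)$ has the same
generators, and a relation $sts\cdots=tst\cdots$, with $m(s,t)$ letters on each
side, whenever $s\neq t$ and $m(s,t)<\infty$. It is of {\it affine type} if $W$ is
an affine reflection group. In that case $W$ acts freely on the complement
$M_W\subset\C^n$ of its complexified reflecting hyperplanes, and
$\Art(W)\simeq\pi_1(M_W/W)$ (\cite{Ngu}).

A group $G$ is {\it poly-free} if there is a finite chain
$1=G_0\trianglelefteq G_1\trianglelefteq\cdots\trianglelefteq G_k=G$ whose
successive quotients are free, possibly of infinite rank. If all the $G_i$ can be
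chosen normal in $G$, it is {\it normally poly-free}. A group has a property
{\it virtually} if some subgroup of finite index has it.

Bestvina asked whether Artin groups are virtually poly-free ([\cite{Bes},
Question 2] and the discussion after it). Positive answers are known for several
finite types (\cite{Bri}), for even Artin groups of FC type (\cite{BMP}), and for
most Artin groups on three generators, among them the one of type $\wt G_2$
(\cite{WY}). The four infinite affine families were treated in \cite{Rou}. The types
$\wt A_n$ and $\wt C_n$ need only the Fadell-Neuwirth fibrations, but the argument
for $\wt B_n$ and $\wt D_n$ is affected by an error found by Flechsig (\cite{Fle}).
Li and Roushon (\cite{LR}) then settled $\wt B_n$ by means of a fibration, and left
$\wt D_n$ open.

We settle $\wt D_n$, and also the exceptional type $\wt F_4$, for which we know of no
earlier result. In each case we place the relevant space, up to finite covers, as an
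open set in an iterated surface bundle. We then fill in the missing hypersurfaces in
two steps, and show that each step has a free kernel on fundamental groups.

\begin{thm}\label{mt}
The Artin groups of types $\wt D_n$ ($n\geq 4$) and $\wt F_4$ are virtually normally
poly-free. Consequently, every affine Artin group with no irreducible factor of type
$\wt E_6$, $\wt E_7$ or $\wt E_8$ is virtually poly-free.
\end{thm}

\begin{proof}
The second statement follows from the first and the results just recalled, by taking
direct products. For the first we use two elementary facts. An iterated bundle of
connected non-compact surfaces is aspherical and has normally poly-free fundamental
group. A group which maps to a normally poly-free group with free (possibly trivial)
kernel is normally poly-free.

The case of $\wt F_4$ is Proposition \ref{F4}. For $\wt D_n$ we have
$$M_W=\{u\in\C^n\ |\ u_j\pm u_k\notin\Z\ \text{for}\ j\neq k\},$$
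and $N=M_W/(2\Z)^n$ is a finite cover of $M_W/W$. Put
$$P=\{a\in\C^n\ |\ a_j\neq\pm a_k\ \text{for}\ j\neq k\},\qquad
Z=\{z\in(\C^*)^{n-1}\ |\ z_j\neq z_k\ \text{for}\ j\neq k\},$$
and consider Brieskorn's map $P\to Z$, $z_j=a_j^2-a_n^2$ (\cite{Bri}). The group
$J=\{\pm1\}^n$ acts on each fiber $S$. The function $a_n^2$ makes $S$ a connected
$J$-cover of $\C$, branched with index $2$ over the $n$ distinct points
$0,-z_1,\dots,-z_{n-1}$. By lifting isotopies of $\C$ we get $J$-equivariant local
trivializations of $P\to Z$. Let $J^+\subset J$ consist of the even sign changes, and
put
$$Y=\{(a,b)\in P\times_ZP\ |\ b\notin Ja\},\qquad
Y^+=\{(a,b)\in P\times_ZP\ |\ b\notin J^+a\}.$$
Then $Y\subset Y^+\subset P\times_ZP$ are bundles over $Z$, with fibers
$F\subset F^+\subset S\times S$, say.

A pair $(a,b)\in P\times P$ lies in $Y$ exactly when the numbers $a_k^2-b_k^2$ are all
equal and non-zero. Therefore
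$$N\times\C^*\to Y,\qquad (u,s)\mapsto\big((s\cos\pi u_k)_k,\ (is\sin\pi u_k)_k\big),$$
is a double cover, and $\pi_1(N)$ embeds in $\pi_1(Y)$. By \cite{FN}, the space $Z$ is an
iterated bundle of non-compact surfaces, and hence so is $P\times_ZP$. It remains to
show that the two maps
$$\pi_1(Y)\to\pi_1(Y^+)\to\pi_1(P\times_ZP)$$
have free kernels. Since $Z$ is aspherical, these are also the kernels of the maps
$\pi_1(F)\to\pi_1(F^+)\to\pi_1(S\times S)$.

As $\chi(S)=2^n(1-n/2)<0$, the universal cover of $S$ is the hyperbolic plane
$\mathbb H$. Let $\Gamma\supset\Gamma^+$ be the Fuchsian groups formed by all lifts of
the elements of $J\supset J^+$. In $M=\mathbb H\times\mathbb H$, let $\A$ be the set of
graphs of the elements of $\Gamma^+$, and $\Hy$ the set of graphs of the elements of
$\Gamma-\Gamma^+$. These are locally finite families of totally geodesic complex
curves, and the preimages of $F^+$ and $F$ in $M$ are $M-\A$ and $M-\A-\Hy$.

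A point of $S$ has at most one zero coordinate. So a non-trivial element of $\Gamma$
with a fixed point is a half-turn, and lies outside $\Gamma^+$. It follows that the
members of $\A$ are disjoint, and so are those of $\Hy$. Where the graph of
$\gamma\in\Gamma^+$ meets a member of $\Hy$, the tangent spaces are
$\{(v,d\gamma(v))\}$ and $\{(v,-d\gamma(v))\}$, and these are orthogonal. Thus
Proposition \ref{kernel} applies to the pairs $(\emptyset,\A)$ and $(\A,\Hy)$, and shows
that both kernels are free.
\end{proof}

\begin{rem}{\rm
The groups in Theorem \ref{mt} are thus virtually locally indicable and virtually right
orderable. We do not settle the types $\wt E_6$, $\wt E_7$ and $\wt E_8$. Each of these
three groups contains the Artin group of finite type $E_6$, for which Bestvina's
question is, to our knowledge, open.}\end{rem}

\section{A free kernel}

Let $M$ be a complete simply connected K\"ahler manifold of non-positive sectional
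curvature. A {\it hyperplane} is a closed connected totally geodesic complex
submanifold of codimension one. An {\it arrangement} is a locally finite set of
hyperplanes. For an arrangement $\A$, we write $M-\A$ for the complement of its union,
and $\A_c$ for the set of its members through $c\in M$. Two hyperplanes through $c$ are
{\it orthogonal} if their normal lines at $c$ are.

\begin{prop}\label{kernel}
Let $\A$ and $\Hy$ be arrangements in $M$ with no common member. Assume that at every
$c\in M$
\begin{itemize}
\item[(R)] the tangent spaces of the members of $\A_c$ are the mirrors of an orthogonal
product of finite unitary reflection groups of rank at most $2$.
\end{itemize}
Assume also that whenever $\Hy_c\neq\emptyset$, one of the following holds.
\begin{itemize}
\item[(I)] $\Hy_c$ has a single member, which is orthogonal to all members of $\A_c$.
\item[(II)] There are $A,A'\in\A_c$, orthogonal to each other and to all other members
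of $\A_c$, such that every member of $\Hy_c$ contains $A\cap A'$.
\end{itemize}
Then the kernel of $\pi_1(M-\A-\Hy)\to\pi_1(M-\A)$ is free.
\end{prop}

\begin{rem}{\rm
For $\A=\emptyset$ this is a well-known consequence of Morse theory. The method of
finding generators by letting a ball grow in $M$ is used in \cite{ACT} and \cite{AB}. We
apply it instead in the infinitely branched cover studied by Allcock in \cite{All}, which
need not be locally compact.}\end{rem}

Let $X$ be the universal cover of $M-\A$ with its path metric, $\wh X$ its metric
completion, and $p:\wh X\to M$ the projection. For $V\subset\wh X$, let $V^*$ be the set of
points of $V$ lying over $M-\A-\Hy$. The kernel in Proposition \ref{kernel} is
$\pi_1(X^*)$.

Let $y\in\wh X$ and $c=p(y)$. We call the open ball $O=B(y,\rho)$ {\it standard} if all
members of $\A\cup\Hy$ which meet $B(c,\rho)$ contain $c$. The inclusion
$B(c,\rho)-\A\to M-\A_c$ is then a homotopy equivalence, and it factors through $M-\A$. So
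the components of the preimage of $B(c,\rho)-\A$ in $X$ are simply connected. Let $T_y$ be the
completed universal cover of the complement, in $T_cM$, of the tangent spaces of the members
of $\A_c$. Lifting radial segments, we see that the components of $p^{-1}(B(c,\rho))$ are
standard balls, that
\begin{equation}\label{radial}
d(y,z)=d(p(y),p(z))\quad\text{for}\ z\in O,
\end{equation}
and that the exponential map lifts to a homeomorphism from the $\rho$-ball about the apex of
$T_y$ onto $O$. We identify these two balls. The bi-Lipschitz constant of this
identification on the ball of radius $t$ tends to $1$ as $t\to0$. Hence $T_y$ is the tangent
cone at $y$, and angles at $y$ can be measured in $T_y$.

We rely on the following two results.

\begin{thm}[\cite{All}, Theorem 1.3]\label{allcock}
Suppose that for every $c\in M$ the complement in $T_cM$ of the tangent spaces of the members
of $\A_c$ is aspherical, and that every tangent cone of $\wh X$ is CAT(0). Then $\wh X$ is
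CAT(0).
\end{thm}

\begin{thm}[\cite{PP}, case $(\C^2)$ of the main theorem]\label{PP}
The completed universal cover of the complement in $\C^2$ of the mirrors of a finite subgroup
of $U(2)$ is CAT(0).
\end{thm}

The complement of finitely many lines through the origin of $\C^2$ is aspherical. So (R) and
these two theorems show that $\wh X$ is CAT(0), and that $O\cap X$ is contractible for every
standard ball $O$. For the elementary properties of CAT(0) spaces used below, see
[\cite{BH}, II.1--II.3].

A standard ball is of {\it type I} or {\it type II} if (I) or (II), respectively, holds at the
image of its center. The local models are as follows, where $K$ is the product of the
remaining factors of $T_y$.

In type I, $T_y=K\times\C$, and the preimage of $\Hy$ is $K\times0$. The group $\pi_1(O^*)$ is
infinite cyclic.

In type II, $T_y=K\times\wh\C\times\wh\C$, where $\wh\C$ is the completed universal cover of
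$\C^*$. Write its points as $(k,u,v)$. The function $w=\log u-\log v$ is single valued on
$O\cap X$. The closure $L_\omega$ of the level set $w=\omega$ is the product of $K$ with the graph
of a similarity of $\wh\C$. Hence $L_\omega$ is convex in $T_y$ and isometric to $K\times\wh\C$. Two
distinct sets $L_\omega$ meet exactly in the {\it axis} $K\times0\times0$. The preimage of $\Hy$ is
$\bigcup_{\omega\in\Lambda}L_\omega$, where $\Lambda$ is a finite union of cosets of $2\pi i\Z$, and
$w:O^*\to\C-\Lambda$ is a homotopy equivalence.

A {\it wall} is the closure in $\wh X$ of a component of $X-X^*$. A {\it meridian} of a wall $D$ is
the class of a loop freely homotopic to a small circle around $D\cap X$. A {\it face} is either a
wall or a non-empty intersection of two distinct walls. Fix $x_0\in X^*$, and put
$\varphi(z)=d(x_0,z)$ and $B_r=B(x_0,r)$. The proposition rests on four lemmas, the first of which
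is essentially [\cite{All}, Lemma 6.2].

\begin{lemma}\label{contractible}
If $V\subset\wh X$ is non-empty, open and convex, then $V\cap X$ is contractible and $V^*$ is
connected.
\end{lemma}

\begin{lemma}\label{walls}
Every wall $D$ is convex, and $D\cap X$ is contractible. If $D$ meets a standard ball $O$, then
$D\cap O$ is $(K\times0)\cap O$ in type I, and $L_\omega\cap O$ for a single $\omega\in\Lambda$ in
type II.
\end{lemma}

Thus each face is closed and convex. It has a unique point nearest to $x_0$, which we call its
{\it foot}.

\begin{lemma}\label{order}
The distances from $x_0$ to the faces form a well-ordered subset of $\mathbb R$.
\end{lemma}

\begin{lemma}\label{local}
Let $y$ be the foot of a face, $r=\varphi(y)$, and $O$ a standard ball with center $y$. Take a base
point in $(O\cap B_r)^*$. Then $\pi_1(O^*)$ is generated by the image of $\pi_1((O\cap B_r)^*)$
together with one suitably chosen meridian for each wall with foot $y$.
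\end{lemma}

\begin{proof}[Proof of Lemma \ref{contractible}]
The standard balls $O\subset V$ form a basis of the topology of $V$, and both $O$ and $O\cap X$ are
contractible. A map which is a weak homotopy equivalence over each member of a basis is a weak
homotopy equivalence ([\cite{McC}, Theorem 6]). So the manifold $V\cap X$ is contractible, since $V$
is. We obtain $V^*$ from it by removing a closed submanifold of real codimension $2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{walls}]
Let $D$ lie over $H\in\Hy$. By (I) and (II), the non-empty intersections $A\cap H$, $A\in\A$, form an
arrangement in $H$ which satisfies (R). So the completed universal cover $\wh H$ of $H-\A$ is CAT(0).
The inclusion of $H$ in $M$ lifts to a $1$-Lipschitz map $j:\wh H\to\wh X$ whose image is a dense
subset of $D$. On tangent cones, $j$ is the isometric inclusion of $K\times0$ or of some $L_\omega$.

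Let $\gamma$ be a unit speed geodesic in $\wh H$, and $t_0$ an interior parameter. By \eqref{radial}
for $\wh H$, the path $pj\gamma$ is a geodesic of $M$ on a short interval on each side of $t_0$. Since $j$
and $p$ are $1$-Lipschitz, $j\gamma$ is a geodesic on each of these two intervals. The two pieces meet
at angle $\pi$, because $j$ is isometric on tangent cones. Hence $j\gamma$ is a local geodesic, and
therefore a geodesic. So $j$ is an isometry of $\wh H$ onto $D$, and $D$ is convex.

Lemma \ref{contractible}, applied to $\wh H$, now shows that $D\cap X$ is contractible and that
$D\cap O\cap X$ is connected. The latter gives the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{order}]
By a {\it flat} we mean $M$ or a non-empty intersection of members of $\A\cup\Hy$. For a finite sequence
of flats, let $\ell(\Sigma_1,\dots,\Sigma_m)$ be the infimum of the convex function
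\begin{equation}\label{length}
(c_1,\dots,c_m)\mapsto\sum_{i=1}^m d(c_{i-1},c_i),\qquad c_0=p(x_0),\quad c_i\in\Sigma_i.
\end{equation}
By the triangle inequality, $\ell$ does not increase on passing to a subsequence.

Let $C$ be a face with foot $q$. By compactness, we can subdivide the geodesic $[x_0,q]$ at points
$x_0=y_0,y_1,\dots,y_m=q$ so that, of any two consecutive points, one lies in a standard ball centered
at the other. Let $\Sigma_i$ be the smallest flat containing $p(y_i)$. In the local model at $y_i$, the
flat $\Sigma_i$ gives a Euclidean factor. So a point $c_i\in\Sigma_i$ near $p(y_i)$ has a lift $y_i'$ near
$y_i$ which lies on the same walls as $y_i$. Moreover, if $B(y_i,\rho)$ is standard, then so is
$B(y_i',\rho-d(y_i,y_i'))$.

Put $y_0'=x_0$. For $c_i$ close enough to $p(y_i)$, equation \eqref{radial} gives
$$\sum d(c_{i-1},c_i)=\sum d(y'_{i-1},y'_i)\geq d(x_0,C),$$
with equality when $c_i=p(y_i)$ for all $i$. A local minimum of the convex function \eqref{length} is a
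global one. Hence $d(x_0,C)=\ell(\Sigma_1,\dots,\Sigma_m)$.

Suppose that there are faces $C_1,C_2,\dots$ at strictly decreasing distances from $x_0$. All the flats
which occur for them meet a fixed compact ball of $M$, so they form a finite alphabet. Higman's lemma
(\cite{Hig}) says that in any infinite sequence of words over a finite alphabet, some word is a
subsequence of a later one. So $d(x_0,C_i)\leq d(x_0,C_k)$ for some $i<k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
In type I there is only one face through $y$. It is a wall, and its meridian generates $\pi_1(O^*)$.

In type II, let $\xi\in T_y$ be the unit vector pointing to $x_0$. Put
$\langle\xi,z\rangle=|z|\cos\angle(\xi,z)$ and $G=\{z\in T_y\ |\ \langle\xi,z\rangle>0\}$. The open cone $G$ is
convex, being the increasing union of the balls $B(t\xi,t)$ of $T_y$. The function $t\mapsto\varphi(tz)$ is
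convex, and by the first variation formula its right derivative at $0$ is $-\langle\xi,z\rangle$. Therefore
$O\cap B_r$ is contained in $G$, and meets each ray of $G$ in a non-empty initial interval.

The face with foot $y$ misses $B_r$ and contains the part of the axis in $O$. Hence the $K$-component of
$\xi$ is zero. Let $a,b\geq0$ be the lengths of its other two components, and measure arguments in the two
factors $\wh\C$ from these components (from any direction, if the component is zero). Write
$\operatorname{cs}(\phi)=\cos\min(|\phi|,\pi)$. At a point $z=(k,u,v)$ of $L_{s+it}$ with $\arg v=\phi$, we have
$$\langle\xi,z\rangle=|v|\,\big(ae^s\operatorname{cs}(\phi+t)+b\operatorname{cs}(\phi)\big).$$
If $ae^s\neq b$, this is positive for $\phi=-t$ or for $\phi=0$. If $ae^s=b$, it is positive for some $\phi$
exactly when $|t|<\pi$. Thus $L_\omega$ meets $O\cap B_r$ if and only if $\omega$ lies in
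$$\Omega=\C-\{s+it\ |\ ae^s=b,\ |t|\geq\pi\}.$$
This is either the whole plane or the plane with two vertical slits. In particular, the walls with foot $y$
correspond to the points of $\Lambda-\Omega$.

For $\omega\in\Omega$, the unbranched part of $G\cap L_\omega$ is connected, by Lemma \ref{contractible} for the
flat model $K\times\wh\C$. Any path in it can be scaled down into $O\cap B_r$. So
$w:(O\cap B_r)^*\to\Omega-\Lambda$ is a surjective submersion with connected fibers, and is therefore onto on
fundamental groups. Finally, $\pi_1(O^*)=\pi_1(\C-\Lambda)$ is the free product of $\pi_1(\Omega-\Lambda)$ and a free
group with one generator encircling each point of $\Lambda$ on the slits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
Apply Lemma \ref{local} once at each point $y$ which is a foot, and join the base point to $x_0$ by a path in
$B_{\varphi(y)}^*$. This gives exactly one meridian $m_D\in\pi_1(X^*,x_0)$ for each wall $D$.

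\smallskip\noindent
{\bf Claim.} The elements $m_D$ generate $\pi_1(X^*,x_0)$.

\noindent
{\it Proof of claim.} Consider the pointed covering of $X^*$ defined by the subgroup which they generate. We must
show that it has a pointed section over $B_r^*$ for every $r$. Such a section is unique, and exists for small $r$.
It exists for $r$ if it does for all smaller radii. So it is enough to extend a given section $\sigma$ over $B_r^*$ to
$B_{r+\epsilon}^*$, for some $\epsilon>0$.

Call a convex open set $V$ {\it good} if it meets $B_r$ and $\sigma$ extends from $(V\cap B_r)^*$ to $V^*$. Both these
sets are connected, so the extension is unique. We note three facts.
\begin{itemize}
\item[(a)] A convex open set meeting $B_r$ is good if it lies in a good set. It is also good if it meets no wall, by
Lemma \ref{contractible}.
\item[(b)] Call $y$ an {\it anchor} if $y\in B_r$, or if $y$ is a foot with $\varphi(y)=r$. Small balls about an anchor are
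good, by Lemma \ref{local} and the choice of the $m_D$.
\item[(c)] A standard ball $O$ is good if it contains an anchor $y$ which lies on all the walls meeting $O$. Indeed, the
local models show that $\pi_1(V^*)\to\pi_1(O^*)$ is onto for every ball $V\subset O$ about $y$, and (b) applies.
\end{itemize}

Next we choose constants. The set $p(B_{r+1})$ is relatively compact in $M$. So, by Lebesgue's covering lemma, for each
$\kappa>0$ all sufficiently small balls centered in $B_{r+1}$ lie in standard balls of radius less than $\kappa$, the bound on
their radii being independent of the center. Put $\theta(t)=\sqrt{(r+t)^2-r^2}\geq t$, and choose positive numbers in the
following order.
\begin{itemize}
\item $\lambda<1$, such that each $\lambda$-ball centered in $B_{r+1}$ lies in a standard ball.
\item $\kappa$, such that $\kappa+\theta(2\kappa)<\lambda$ and no face has its distance from $x_0$ in $(r,r+2\kappa]$. This is
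possible by Lemma \ref{order}.
\item $\delta<\kappa$, such that each $4\delta$-ball centered in $B_{r+1}$ lies in a standard ball of radius less than $\kappa$.
\item $\epsilon$, such that $\theta(\epsilon)<\delta$.
\end{itemize}
Then the following holds.
\begin{itemize}
\item[(d)] If $0<t\leq2\kappa$ and $z$ is a point of a face $C$ with $\varphi(z)<r+t$, then $C$ contains an anchor $y$ with
$d(y,z)<\theta(t)$.
\end{itemize}
To see this, we may assume $z\notin B_r$. The foot $q$ of $C$ has $\varphi(q)\leq r$, by the choice of $\kappa$. Any $y\in[q,z]$ is
the point of $[y,z]$ nearest to $x_0$, so $d(y,z)^2\leq\varphi(z)^2-\varphi(y)^2$. Take $y=q$ if $\varphi(q)=r$, and otherwise take $y$
with $\varphi(y)$ slightly less than $r$.

Now let $z\in B_{r+\epsilon}$. We show that $V_z=B(z,3\delta)\cap B_{r+\epsilon}$ is good. By (a), we may assume that it meets a wall
$D$. Let $O\supset B(z,4\delta)$ be a standard ball of radius less than $\kappa$.

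{\bf Case 1.} $O$ is of type I. By (d) with $t=\epsilon$, the wall $D$ contains an anchor in $B(z,4\delta)$. So $O$ is good by (c), and
hence so is $V_z$.

{\bf Case 2.} $O$ is of type II. Its center lies in $B_{r+2\kappa}$, and on the intersection $C$ of two distinct walls. By (d), $C$
contains an anchor $y$ with $d(y,z)<\kappa+\theta(2\kappa)<\lambda$. Take a standard ball $O'\supset B(z,\lambda)$. Since $y\in O'$ lies on
two walls, $O'$ is of type II and $y$ is on its axis. So $O'$ is good by (c). As $3\delta<\lambda$, it contains $V_z$.

The sets $B(z,\delta)\cap B_{r+\epsilon}$, $z\in B_{r+\epsilon}$, cover $B_{r+\epsilon}$. They meet $B_r$ because $\epsilon<\delta$, so they are
good. If two of them intersect, they lie in a common $V_z$, and hence the two extensions of $\sigma$ agree. These extensions form a
section over $B_{r+\epsilon}^*$, and the claim follows.

\smallskip
The manifold $X$ is contractible, and $X-X^*$ is a closed complex submanifold of codimension one with contractible components. By the
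Thom isomorphism, $H_2(X^*)=0$ and the classes of the $m_D$ form a basis of $H_1(X^*)$. Hence the homomorphism from the free group on
the $m_D$ to $\pi_1(X^*)$ is an isomorphism on $H_1$ and is onto on $H_2$. By Stallings' theorem (\cite{Sta}), such a homomorphism induces
isomorphisms on the quotients by all finite terms of the lower central series. Free groups are residually nilpotent, so it is injective.
By the claim it is an isomorphism.
\end{proof}

\section{A ball quotient}

This section deals with the type $\wt F_4$. For $\lambda\in\C-\{0,1\}$, let $E_\lambda$ be the elliptic curve
$$\eta^2=f(t)=(t-e_1)(t-e_2)(t-e_3),\qquad (e_1,e_2,e_3)=(0,1,\lambda),$$
with its origin at infinity. Define complex manifolds $\mathcal Z\subset\mathcal Y\subset\mathcal Y_0$ by
\begin{align*}
\mathcal Y_0&=\{(\lambda,P_1,P_2,P_3)\ |\ P_j\in E_\lambda,\ P_j\neq\pm P_k\ \text{for}\ j\neq k\},\\
\mathcal Y&=\{(\lambda,P_1,P_2,P_3)\in\mathcal Y_0\ |\ P_1,P_2,P_3\neq0\},\\
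\mathcal Z&=\{(\lambda,P_1,P_2,P_3)\in\mathcal Y\ |\ P_1+P_2+P_3\neq0\}.
\end{align*}
A point of $\mathcal Y$ consists of $\lambda$ and three affine points $P_j=(x_j,\eta_j)$ of $E_\lambda$ with distinct $x_j$. It lies in
$\mathcal Z$ when these points are not collinear. Note that $\mathcal Y-\mathcal Z$ is a smooth connected hypersurface of $\mathcal Y$.

\begin{prop}\label{F4}
The group $\pi_1(\mathcal Z)$ is normally poly-free, and is a subgroup of finite index in the Artin group of type $\wt F_4$.
\end{prop}

\begin{rem}{\rm
Affine Artin groups were related to moduli spaces by Looijenga (\cite{Loo}), and ball quotient structures on complements of toric
arrangements are studied in \cite{She}. The identifications which we need are proved directly below.}\end{rem}

Consider seven labelled points $e_1,e_2,e_3,x_1,x_2,x_3,o$ of $\mathbb P^1$. Give $o$ the weight $\frac12$ and each of the others the weight
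$\frac14$. A {\it cluster} is a maximal set of coinciding points. Let $\mathcal Q$ be the quotient by $PGL_2(\C)$ of the space of
configurations in which every cluster has weight less than $1$. Thus a cluster has at most three points, and at most two if it contains $o$.
Normalizing $o=\infty$, we put $f(t)=\prod(t-e_i)$ and $g(t)=\prod(t-x_j)$. For any two of the weights, $(1-\mu-\mu')^{-1}$ is $2$ or $4$.
So the theorem of Deligne and Mostow applies, in the following form.

\begin{thm}[\cite{DM}, see also \cite{Thu}]\label{DM}
There are a discrete group $\Gamma$ of automorphisms of the complex $4$-ball $\mathbb B$ and a holomorphic quotient map
$\psi:\mathbb B\to\mathbb B/\Gamma=\mathcal Q$. It is unramified over the configurations of distinct points. The preimage of the divisor where two
points of weights $\mu,\mu'$ coincide is a locally finite union of hyperplanes, which are mirrors of reflections in $\Gamma$, and the ramification
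index along them is $(1-\mu-\mu')^{-1}$. At a configuration of distinct points, a local inverse of $\psi$ has as homogeneous coordinates the
integrals of $(fg)^{-1/4}dt$ along the five edges of any embedded tree in $\C$ with vertices $e_i,x_j$.
\end{thm}

The stabilizer of $c\in\mathbb B$ is the local monodromy group at $\psi(c)$. It is an orthogonal product of reflection groups, one for each cluster.
A cluster of two points contributes one mirror. A cluster of three points contributes the rank $2$ group $G(4,2,2)$, which is generated by three
reflections of order $2$ with central product. Its six mirrors form three orthogonal pairs, given in unitary coordinates by $z_1z_2=0$,
$z_1^2=z_2^2$ and $z_1^2=-z_2^2$. One pair lies over each of the three divisors on which two points of the cluster coincide.

Let $\A$ be the set of hyperplanes lying over the divisors
$$e_i=e_j,\qquad x_i=x_j,\qquad e_i=o,\qquad x_j=o.$$
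A cluster of three points contributes to $\A_c$ either all six mirrors or one orthogonal pair. Hence $\A$ satisfies (R).

All the ramification indices are even, so the meromorphic functions $f(x_j)$ on $\mathbb B$, normalized by $e_1=0$ and $e_2=1$, have square roots
$\eta_j$. These define a map $\mathbb B-\A\to\mathcal Y$. It is an unramified covering, since both spaces are Galois covers of $\psi(\mathbb B-\A)$,
branched with index $2$ exactly along the normal crossing divisor $\bigcup\{x_j=e_i\}$. Let $\Hy$ be the set of closures in $\mathbb B$ of the
components of the preimage of $\mathcal Y-\mathcal Z$. By definition,
\begin{equation}\label{disjoint}
\text{distinct members of $\Hy$ do not meet in $\mathbb B-\A$.}
\end{equation}

We deduce the proposition from the following lemmas.

\begin{lemma}\label{cover}
For $W$ of type $\wt F_4$, the space $\mathcal Z$ is a connected finite cover of $M_W/W$.
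\end{lemma}

\begin{lemma}\label{teich}
The group $\pi_1(\mathcal Y)$ is normally poly-free.
\end{lemma}

\begin{lemma}\label{linear}
$\Hy$ is an arrangement of hyperplanes in $\mathbb B$.
\end{lemma}

\begin{lemma}\label{types}
At each $c\in\mathbb B$ with $\Hy_c\neq\emptyset$, condition (I) or (II) holds.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{cover}]
The space $M_W\subset\C^4$ is defined by the conditions $\alpha(u)\notin\Z$, where $\alpha$ runs through the long roots $\pm u_j\pm u_k$ and the short
roots $\pm u_k$, $\frac12(\pm u_1\pm u_2\pm u_3\pm u_4)$. The long roots define a subgroup $W'$ of type $\wt D_4$ and of index $6$ in $W$. Put
$y_k=2\cos2\pi u_k$, and let $s_1,\dots,s_4$ be the elementary symmetric functions of the $y_k$. Define $\chi_1,\chi_2,\chi_3$ by
$$\chi_1=s_1,\qquad\chi_2+\chi_3=\prod_k2\cos\pi u_k,\qquad\chi_2-\chi_3=\prod_k2\sin\pi u_k.$$
Then $\chi_1,\chi_2,\chi_3,s_2$ are the exponential sums over the orbits of the fundamental weights of $D_4$. So they identify $\C^4/W'$ with $\C^4$
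([\cite{Bou}, VI.3.4]).

The hyperplanes of the long roots make up the set where two of the $y_k$ agree, and the hyperplanes $u_k\in\Z$ make up the set $\chi_2=\chi_3$. The
$\chi_i$ are the sums over the three $D_4$-orbits of short roots, which the Weyl group of $F_4$ permutes in all possible ways. Hence $U=M_W/W'$ is the
subset of $\C^4$ on which the $\chi_i$ are distinct and $\prod(y-y_k)$ has distinct roots. The second condition holds if and only if the resolvent cubic
$$R(t)=t^3-s_2t^2+(s_1s_3-4s_4)t-(s_1^2s_4+s_3^2-4s_2s_4)$$
has distinct roots.

The values of $\prod(y-y_k)$ at $y=\pm2$ are $(\chi_2\mp\chi_3)^2$. This gives
$$s_3=\chi_2\chi_3-4\chi_1,\qquad s_4=\chi_2^2+\chi_3^2-16-4s_2.$$
With $p_1=\sum\chi_i^2$, $p_2=\sum_{i<j}\chi_i^2\chi_j^2$ and $p_3=\chi_1\chi_2\chi_3$, we obtain
$$R(t)=t^3-s_2t^2+(p_3-4p_1+64+16s_2)t-(p_2-8p_3-4s_2p_1+64s_2+16s_2^2).$$
Put $\xi_j=\chi_1+\chi_2+\chi_3-2\chi_j$ for $j=1,2,3$, and $k=8s_2+64-p_1$. Let
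\begin{align*}
h(\xi)&=(\xi+\xi_1+\xi_2+\xi_3)\prod_{j=1}^3(\xi-\xi_j)=\xi^4-2p_1\xi^2+8p_3\xi+p_1^2-4p_2,\\
Q(\xi)&=\xi^2-16\xi+k.
\end{align*}
Expanding both sides, one checks that
$$Q(\xi)^2-h(\xi)=-4R(2\xi-8).$$
So in the coordinates $(\xi_1,\xi_2,\xi_3,k)$ on $\C^4$, the set $U$ is defined by two conditions: the $\xi_j$ are distinct, and the cubic
$Q^2-h=-32\xi^3+\cdots$ has distinct roots.

Let $U'\to U$ be the $12$-sheeted covering obtained by choosing an ordering $\epsilon_1,\epsilon_2,\epsilon_3$ of these roots and a number $\beta$ with
$\beta^2=-32\alpha^3$, where now $\alpha=\epsilon_2-\epsilon_1$. The substitution $\xi=\alpha t+\epsilon_1$ turns $Q^2-h$ into $\beta^2t(t-1)(t-\lambda)$ for
some $\lambda\neq0,1$. The points $P_j=((\xi_j-\epsilon_1)/\alpha,\ Q(\xi_j)/\beta)$ lie on $E_\lambda$. They also lie on a parabola, so they are not collinear.
This defines a holomorphic map $U'\to\mathcal Z$.

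Conversely, a point of $\mathcal Z$ determines a unique quadratic $q(t)=at^2+\cdots$ with $q(x_j)=\eta_j$, and $a\neq0$. We need $Q(\alpha t+\epsilon_1)=\beta q(t)$.
The equations $\beta a=\alpha^2$ and $\beta^2=-32\alpha^3$ have the unique non-zero solution $\alpha=-32a^2$, $\beta=\alpha^2/a$. Then $\epsilon_1$ is determined
by the coefficient $-16$ of $Q$. The monic quartic $Q^2-\beta^2f$ in $\xi$ has no cubic term and vanishes at the three points $\xi_j=\alpha x_j+\epsilon_1$, so it
equals $h$. This gives a holomorphic inverse, and $U'\simeq\mathcal Z$. Finally, $\mathcal Z$ is connected, being the complement of a hypersurface in the connected
manifold of all $(\lambda,P_1,P_2,P_3)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{teich}]
Let $\mathcal C$ be the space of tuples $(\lambda,q_1,q_2,q_3)$ such that $0,q_1,q_2,q_3$ are distinct points of $E_\lambda$. By \cite{FN}, it is an iterated bundle
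of non-compact surfaces. It is also a finite orbifold cover of the moduli space $\mathcal M_{1,4}$, so its universal cover is the Teichm\"uller space $\mathcal T$ of
the four times punctured torus. The isogeny
$$q_1=P_2+P_3,\qquad q_2=P_1+P_3,\qquad q_3=P_1+P_2$$
defines a finite covering $\mathcal Y_0\to\mathcal C$. So it suffices to show that the kernel of $\pi_1(\mathcal Y)\to\pi_1(\mathcal Y_0)$ is free. This kernel is
$\pi_1(\mathcal T-\mathcal D)$, where $\mathcal D$ is the preimage of the three disjoint smooth hypersurfaces $P_j=0$ of $\mathcal Y_0$.

If $P_1=0$, then $q_1=q_2+q_3$, and the involution $z\mapsto q_1-z$ permutes the four punctures. Its mapping class is constant along each component of the preimage
of $\{P_1=0\}$. It acts non-trivially on $\mathcal T$, since $q_1=q_2+q_3$ at all its fixed points. The same holds for $P_2$ and $P_3$. By dimension, each component of
$\mathcal D$ is therefore a component of the fixed set of a mapping class, and is totally geodesic for the Weil-Petersson metric.

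Let $L:\mathcal T\to(0,\infty)$ be the total hyperbolic length of a finite filling system of closed curves. Its sublevel sets are compact (\cite{Ker}), and its
Weil-Petersson Hessian is positive definite (\cite{Wol}, \cite{Wol2}). So $L$ has exactly one critical point, and all critical points of $L|_{\mathcal D}$ are
non-degenerate local minima. Now apply Morse theory to the pair $(\mathcal T,\mathcal D)$. The first non-empty open sublevel sets in $\mathcal T-\mathcal D$ have the
homotopy type of a point or a circle. The homotopy type changes only at the local minima of $L|_{\mathcal D}$, each of which attaches a $1$-cell, because $\mathcal D$ has
real codimension $2$. Hence $\mathcal T-\mathcal D$ is homotopy equivalent to a graph.
\end{proof}

\begin{proof}[Proof of Lemma \ref{linear}]
At a point of $\mathcal Y-\mathcal Z$, the $P_j$ lie on a line $\eta=\ell(t)$, and so $f-g=\ell^2$. Let $\Delta$ be the discriminant of $f-g$, regarded as a quadratic
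polynomial. The closure of $\{\Delta=0\}$ is an algebraic hypersurface of $\mathcal Q$, and each $H\in\Hy$ is an irreducible component of its preimage under $\psi$. So
$\Hy$ is locally finite, and it is enough to show that a non-empty open part of $H$ lies in a hyperplane.

We work near a point of $H$ at which the seven points are distinct and $\ell(t)=a(t-t_0)$ with $a\neq0$. The rational function $s=f/\ell^2$ has degree $3$, and its fibers over
$0$ and $1$ are $\{e_i\}$ and $\{x_j\}$. Choose an arc from $0$ to $1$ in $\C$ which avoids the critical values. It lifts to three disjoint arcs $\gamma_i$, parametrized by
$t_i(s)$, which join the $e_i$ to the $x_j$. These arcs vary by an isotopy as our point moves slightly in $H$.

Since $fg=\ell^4s(s-1)$, suitable branches of the integrand satisfy
$$\sum_{i=1}^3\int_{\gamma_i}\frac{dt}{(fg)^{1/4}}
=\frac1a\int_0^1\big(s(s-1)\big)^{-1/4}\,d\log\prod_{i=1}^3\big(t_0-t_i(s)\big).$$
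The $t_i(s)$ are the roots of the monic cubic $f-s\ell^2$. So the product on the right equals $f(t_0)$, which is non-zero and independent of $s$. Hence the sum of the three
periods is zero. The arcs $\gamma_i$ are three of the five edges of a tree as in Theorem \ref{DM}, so this is a non-trivial linear equation in homogeneous coordinates on
$\mathbb B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{types}]
Let $H\in\Hy_c$. Apart from \eqref{disjoint}, we use only that the members of $\Hy$ are hyperplanes on which $\Delta=0$. This condition, like the definition of $\A$, is unchanged
when $f$ and $g$ are exchanged.

{\bf Case 1.} No other point coincides with $o$ at $\psi(c)$. Using a local normalization with $o=\infty$, regard $\Delta$ as a holomorphic function near $\psi(c)$. Let
$A\in\A_c$. By symmetry, we may assume that $A$ lies over $e_1=e_2$.

Suppose that $H$ is not orthogonal to $A$. The reflection in $A$ belongs to $\Gamma$, and carries $H$ to a second hyperplane containing $A\cap H$, on which $\Delta\circ\psi$ also
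vanishes. So the restriction of $\Delta\circ\psi$ to $A$ vanishes to order at least $2$ along $A\cap H$.

On the other hand, for $e_1=e_2=0$ we have
$$\Delta=\sigma_2^2-4\sigma_3(\sigma_1-e_3),$$
where the $\sigma_i$ are the elementary symmetric functions of $x_1,x_2,x_3$. This polynomial is linear in $e_3$ with coprime coefficients, and hence is irreducible. So at a general
point of its zero set it vanishes to order one, and no further points coincide. Over such a point $\psi|_A$ is a local isomorphism onto the divisor $e_1=e_2$. As $\psi$ has discrete
fibers, a general point of $A\cap H$ near $c$ lies over such a point. This is a contradiction.

Thus every member of $\Hy_c$ is orthogonal to every member of $\A_c$. If $H'\in\Hy_c$ were distinct from $H$, then by \eqref{disjoint} the intersection $H\cap H'$ would lie in some
$A\in\A_c$. The normal of $A$ would lie in the span of the normals of $H$ and $H'$ and be orthogonal to both, which is impossible. So (I) holds.

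{\bf Case 2.} Some point coincides with $o$ at $\psi(c)$. By symmetry, let it be $x_1$, and let $A$ be the unique member of $\A_c$ over $x_1=o$. Near $c$, normalize so that $o=\infty$ and
the remaining five points have finite limits. As a point of $H$ approaches $A\cap H$, we have $x_1\to\infty$ and
$$(f-g)/x_1\to(t-x_2)(t-x_3).$$
The limit has zero discriminant, so $x_2=x_3$ along $A\cap H$. Hence $A\cap H=A\cap A'$ for some $A'\in\A_c$ over $x_2=x_3$.

The cluster of $x_2$ is $\{x_2,x_3\}$ or $\{x_2,x_3,e_i\}$. In both cases $A$ and $A'$ are orthogonal to each other and to all other members of $\A_c$. It remains to see that $A'$ does not
depend on $H$. Otherwise, some $H'\in\Hy_c$ contains $A\cap A''$, where $A''$ is the second member of $\A_c$ over $x_2=x_3$. Take ball coordinates centered at $c$ in which $A,A',A''$ are
$z_1=0$, $z_2=0$, $z_3=0$. The only other possible member of $\A_c$ is $z_4=0$. Now $H$ and $H'$ are given by $z_2=\alpha z_1$ and $z_3=\alpha'z_1$ with $\alpha\alpha'\neq0$. So they meet in
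$\mathbb B-\A$, contrary to \eqref{disjoint}. Hence (II) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{F4}]
The assertion on the index is Lemma \ref{cover}. The preimage of $\mathcal Z$ under the covering $\mathbb B-\A\to\mathcal Y$ is $\mathbb B-\A-\Hy$. Therefore the maps
$$\pi_1(\mathcal Z)\to\pi_1(\mathcal Y)\qquad\text{and}\qquad\pi_1(\mathbb B-\A-\Hy)\to\pi_1(\mathbb B-\A)$$
have the same kernel. By Lemmas \ref{linear} and \ref{types} and Proposition \ref{kernel}, this kernel is free. Lemma \ref{teich} now shows that $\pi_1(\mathcal Z)$ is normally poly-free.
\end{proof}

\end{document}
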